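\documentclass{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\G}{\Gamma (G, X\cup \mathcal H)}
\newcommand{\Hl}{\{ H_\lambda , \lambda \in \Lambda \}}
\newcommand{\XH}{{X\cup\mathcal H}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\C}{\mathcal C}
\newcommand{\tK}{\widetilde K}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Malnormal subgroups of relatively hyperbolic groups and exponential distortion.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a relatively hyperbolic group. Osin proved that a subgroup can be added to the peripheral collection of $G$ exactly when it is finitely generated, almost malnormal, and linearly distorted with respect to the relative metric. We find the optimal form of the last condition: the linear bound can be replaced by a function $f$ if and only if $\liminf \frac1n\log f(n)=0$. The main step is the construction of a finitely presented relatively hyperbolic group with a malnormal free subgroup of finite rank which has no nontrivial parabolic elements and is exponentially distorted. This subgroup is not relatively quasiconvex, so Swarup's question has a negative answer for relatively hyperbolic groups.
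\end{abstract}

\section{Introduction}

Relative hyperbolicity goes back to Gromov and was developed by Bowditch \cite{Bow} and Farb \cite{Farb}. We follow \cite{OsinM}: a group $G$ is {\it hyperbolic relative to} $\Hl$ if it has a finite presentation relative to these subgroups with linear relative Dehn function. We write $X$ for a finite relative generating set and $\mathcal H$ for the disjoint union of the sets $H_\lambda\setminus\{1\}$. The Cayley graph $\G$ is then hyperbolic.

In many applications one needs to enlarge the peripheral collection. A subgroup $Q\le G$ is called {\it hyperbolically embedded} if $G$ is also hyperbolic relative to $\Hl\cup\{Q\}$. Such subgroups were described by Osin.

\begin{thm}[\cite{Osin}, Theorem 1.5]\label{Osin}
A subgroup $Q\le G$ is hyperbolically embedded if and only if it has the following properties.
\begin{enumerate}
\item[(Q1)] $Q$ has a finite generating set $Y$.
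\item[(Q2)] The length $|q|_Y$ of $q\in Q$ is bounded by a linear function of $|q|_\XH$.
\item[(Q3)] $Q$ is almost malnormal, i.e., $Q\cap Q^g$ is finite for all $g\in G\setminus Q$.
\end{enumerate}
\end{thm}

This criterion has been extended to subgroups containing peripheral subgroups \cite{Yang} and to groups acting on hyperbolic spaces \cite{DGO,AMS}; see also \cite{DM,Ngu} for subgroups of finite height. These results retain some metric hypothesis on the subgroup, and one may ask how much of (Q2) is needed. Some assumption is necessary to exclude the peripheral subgroups themselves, but it was conceivable that the absence of parabolic elements would do.

For hyperbolic $G$ this is a case of Swarup's question \cite[Q 1.8]{Bes}, which asks whether subgroups of finite height are quasiconvex. In relatively hyperbolic groups, Hruska and Wise \cite{HW} proved that relatively quasiconvex subgroups have finite relative height. The converse is recorded as open by Pal \cite{Pal}, who proved it for the vertex groups of certain splittings, extending a theorem of Mitra \cite{Mit}.

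To measure the failure of (Q2), we use the {\it relative distortion}
$$\Delta_Q(n)=\sup\{|q|_Y\;:\; q\in Q,\ |q|_\XH\le n\},$$
which may be infinite. We write $f\preceq g$ if there is $C\in\mathbb N$ such that $f(n)\le Cg(Cn)$ for all $n\ge1$. Up to the resulting equivalence, $\Delta_Q$ does not depend on $X$ and $Y$. Our main result determines all bounds that can take the place of (Q2).

\begin{thm}\label{main}
Let $f\colon\mathbb N\to\mathbb N$ be non--decreasing, with $f(n)\ge n$. The following are equivalent.
\begin{enumerate}
\item[(a)] In every relatively hyperbolic group, a subgroup $Q$ is hyperbolically embedded if and only if it satisfies (Q1), (Q3), and $\Delta_Q\preceq f$.
\item[(b)] $\liminf\limits_{n\to\infty}\frac1n\log f(n)=0$.
\end{enumerate}
\end{thm}

The implication (b)$\Rightarrow$(a) is a relative version of the known gap between linear and exponential distortion in hyperbolic groups \cite{Kap}. Its proof is short and uses a bound on a single value of $\Delta_Q$. Most of the paper is devoted to the converse, which comes from the following theorem.

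\begin{thm}\label{ex}
There are a finitely presented torsion--free group $G$, hyperbolic relative to a finitely presented subgroup $P$, and a free subgroup $Q\le G$ of finite rank with the following properties.
\begin{enumerate}
\item[1)] $Q\cap Q^g=\{1\}$ for all $g\in G\setminus Q$, and $Q\cap P^g=\{1\}$ for all $g\in G$.
\item[2)] $2^n\preceq\Delta_Q\preceq 2^n$.
\item[3)] $Q$ is not relatively quasiconvex. It is not hyperbolically embedded, even in the wider sense of \cite{DGO}.
\end{enumerate}
There is also such an example in which $Q$, instead of being free, is finitely generated and not finitely presented.
\end{thm}

Thus the converse of the Hruska--Wise theorem already fails in height one. The last assertion should be compared with \cite[Corollary 1.6]{Osin}, by which hyperbolically embedded subgroups are hyperbolic groups. We can also say for which hyperbolic groups condition (Q2) is redundant. Recall that a group is {\it elementary} if it is virtually cyclic.

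\begin{cor}\label{elem}
A hyperbolic group $H$ is elementary if and only if the following holds. Whenever $H$ is an almost malnormal subgroup of a relatively hyperbolic group and has finite intersection with each conjugate of each peripheral subgroup, $H$ is hyperbolically embedded.
\end{cor}

Our examples rely on the freedom to choose $P$. They do not settle Swarup's original question, in which $G$ itself is hyperbolic.

The subgroup $Q$ will be the fundamental group of an infinite $2$--complex $K$ that collapses onto a finite graph. We divide the cells of $K$ into finitely many types, using the local lemma as in Osajda's work \cite{Osa} to avoid long repetitions. The types give the relators of $G$ over $P$, while the vertex links of $K$ give a graphical small cancellation presentation of a subgroup of $P$. The lack of repetitions makes $Q$ malnormal. Tall hyperbolic pieces of $K$, called cones, keep the distortion down to exponential.

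\section{Preliminaries}

\paragraph{Hyperbolic spaces.}
We write $(x|y)_w$ for the Gromov product. In a hyperbolic geodesic space one can choose $\delta\ge 1$ so that the following hold \cite[III.H.1]{BH}.
\begin{enumerate}
\item[(H1)] $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta$.
\item[(H2)] $d(x,[y,z])\le (y|z)_x+\delta$.
\item[(H3)] A geodesic lies within distance $\delta\log_2 l+1$ of any path of length $l\ge1$ with the same endpoints.
\end{enumerate}

\paragraph{Polygonal complexes.}
In this paper a {\it polygonal complex} is a $2$--complex whose $2$--cells, called simply {\it cells}, have $10$ or $11$ sides. We make the cells regular hyperbolic polygons with a common side length, so small that all angles exceed $2\pi/3$. The link $\Lk(v)$ is the graph whose vertices are the ends of edges at $v$ and whose edges are the corners of cells at $v$. A graph is {\it simple} if it has no cycles of length $1$ or $2$.

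\begin{lem}\label{cat}
Let $\C$ be a simply connected polygonal complex with simple links.
\begin{enumerate}
\item[1)] $\C$ is a complete $CAT(-1)$ space, quasi--isometric to its $1$--skeleton.
\item[2)] If a combinatorial map from a simply connected polygonal complex to $\C$ embeds each link as an induced subgraph, then it is an isometric embedding.
\item[3)] An automorphism of $\C$ without fixed points has infinite order and a unique axis. The axis lies in every nonempty invariant convex subcomplex.
\end{enumerate}
\end{lem}

\begin{proof}
Cycles in links have angular length greater than $2\pi$, so 1) follows from \cite[I.7, II.5]{BH}. A path of angular length less than $\pi$ contains at most one whole edge of a link. Hence it cannot leave an induced subgraph and come back without backtracking. So the map in 2) is a local isometric embedding, and \cite[II.4.14]{BH} applies. For 3), see \cite{Bri} and \cite[II.2.8, II.6]{BH}.
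\end{proof}

\paragraph{Small cancellation.}
Let $F$ be a free product, and let $\mathcal R\subset F$ be a symmetrized set satisfying $C'(1/6)$. By \cite[Theorem V.9.3, Corollary V.9.4]{LS}, the factors embed in the quotient of $F$ by $\mathcal R$. Moreover, every nontrivial element of the kernel contains more than half of an element of $\mathcal R$, in the sense of free product length.

We also need the graphical theory. Let $\Gamma$ be a graph with oriented edges labelled by a finite alphabet $\mathcal A$. Let $P(\Gamma)$ be the group generated by $\mathcal A$ whose relators are the labels of closed paths. A {\it piece} is a reduced path whose label can also be read along a different path in $\Gamma$. The graph satisfies $C'(1/6)$ if reduced paths have reduced labels, and every piece contained in a simple cycle of length $l$ is shorter than $l/6$.

\begin{lem}\label{graph}
Suppose that $\Gamma$ is simple and satisfies $C'(1/6)$.
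\begin{enumerate}
\item[1)] Every label--preserving map from a component of $\Gamma$ to the Cayley graph of $P(\Gamma)$ is an isometric embedding with convex image.
\item[2)] $P(\Gamma)$ is torsion--free.
\item[3)] The elements $c^{\pm1}$, $c\in\mathcal A$, are nontrivial and pairwise distinct in $P(\Gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts 1) and 2) are \cite[Lemma 2.15]{GS} and \cite[Theorem 2.18]{Gru}. By \cite[Lemma 2.4]{GS}, every relation has a diagram whose faces are labelled by simple cycles and whose interior arcs are pieces. A disc component of it is either a single face or, by Greendlinger's lemma, has two faces with more than half of their perimeters on the boundary. In both cases its boundary has length at least $3$. This gives 3).
\end{proof}

\paragraph{Colourings.}
Let $S$ be a bipartite graph, and let $V$ be one of its two parts. An {\it $n$--chain} is a reduced path of length $2n-2$ with ends in $V$. We denote it by the sequence $(C_1,\dots,C_n)$ of its vertices in $V$. The next lemma is a variant of the labelling results of \cite{Osa}.

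\begin{lem}\label{colour}
Let $S_1,S_2,\dots$ be bipartite graphs of degree at most $D$, with chosen parts $V_1,V_2,\dots$. Suppose that $S_r$ has at most $D^r$ vertices and no cycles of length at most $2r$. Then $\bigsqcup V_r$ has a colouring by finitely many colours with the following properties.
\begin{enumerate}
\item[1)] Distinct vertices with a common neighbour have different colours.
\item[2)] Let $r\le n$. If $r$--chains $(C_i)$ in $S_r$ and $(C_i')$ in $S_n$ have the same sequence of colours, then $r=n$ and $C_i=C_i'$ for some $i$.
\end{enumerate}
If the sequence $(S_r)$ is computable, the colouring can be taken computable.
\end{lem}

\begin{proof}
A greedy colouring gives 1), and both properties survive refinement. So it suffices to arrange 2). Put $M=2D^5$ and fix an integer $N\ge(8Me)^2$.

Suppose that $V_1,\dots,V_{n-1}$ have been coloured. Colour the vertices of $V_n$ independently and uniformly with $N$ colours. For $r\le n$, consider a pair of chains as in 2) with $C_i\ne C_i'$ for all $i$. We call the agreement of their colours a {\it bad event of size $r$}.

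The vertices within each chain are distinct. Hence a bad event of size $r<n$ has probability $N^{-r}$. For $r=n$ the pairs $\{C_i,C_i'\}$ form a loopless graph of degree at most $2$, which has a spanning forest with at least $r/2$ edges. In either case the probability is at most $N^{-r/2}$.

An event of size $r$ involves at most $2r$ vertices. There are at most $D^{3r}$ $r$--chains in $S_r$, and at most $rD^{2r}$ $r$--chains through a given vertex of $V_n$. So each vertex is involved in at most $2rD^{5r}\le M^r$ events of size $r$. Give these events the weight $x_r=(8M)^{-r}$. Then
$$x_r\prod_{j\ge1}(1-x_j)^{2rM^j}\ge x_r\exp\Big(-4r\sum_{j\ge 1}8^{-j}\Big)\ge(8Me)^{-r}\ge N^{-r/2}.$$
By the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}, some colouring of $V_n$ avoids all bad events. It can be found by exhaustive search.
\end{proof}

\section{Subgroups of small distortion}

In this section $G$ is hyperbolic relative to $\Hl$, and $Q\ne\{1\}$ is a subgroup generated by a finite set $Y$. After enlarging $X$ we may assume that $Y\subseteq X$. Let $\delta$ satisfy (H1)--(H3) for $\G$.

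\begin{lem}\label{gap}
If $n\ge 2\delta\log_2\Delta_Q(n)+4\delta+3$ for some $n\in\mathbb N$, then $Q$ satisfies (Q2).
\end{lem}

\begin{proof}
Put $E=\delta\log_2\Delta_Q(n)+\delta+1$, so that $n\ge 2E+2\delta+1$. Let $q\in Q\setminus\{1\}$, and let $p$ be the path from $1$ to $q$ labelled by a shortest word in $Y^{\pm1}$. Set $x_0=1$, and let $x_{i+1}$ be the last vertex of $p$ within distance $n$ of $x_i$. The process stops at some $x_k=q$, and $d(x_{i-1},x_i)=n$ for $1\le i\le k-1$. The subpath $p_i$ from $x_i$ to $x_{i+1}$ has length at most $\Delta_Q(n)$. Thus $|q|_Y\le k\Delta_Q(n)$.

For $1\le i\le k-1$, the path $p_i$ stays at distance at least $n$ from $x_{i-1}$. By (H3) and (H2) we have $(x_i|x_{i+1})_{x_{i-1}}\ge n-E$, that is,
\begin{equation}\label{local}
(x_{i-1}|x_{i+1})_{x_i}\le E.
\end{equation}
We claim that $(x_0|x_{i+1})_{x_i}\le E+\delta$ for these $i$. For $i=1$ this follows from (\ref{local}). If it holds for $i-1$, then
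$$(x_0|x_{i-1})_{x_i}=n-(x_0|x_i)_{x_{i-1}}>E+\delta ,$$
and the claim for $i$ follows from (\ref{local}) and (H1).

Consequently $d(x_0,x_{i+1})\ge d(x_0,x_i)+1$ for $i\le k-2$. Hence $|q|_\XH\ge k-1-n$, and $|q|_Y\le\Delta_Q(n)(|q|_\XH+n+1)$.
\end{proof}

\section{Groups associated with typed complexes}

\begin{defn}
A {\it typed complex} is a connected polygonal complex $K$ with oriented edges and the following data. Each cell is attached along a specified closed path $e_1^{\e_1}\cdots e_m^{\e_m}$, where $e_1,\dots,e_m$ are distinct edges. Each cell has a {\it type} from a finite set $T$, and the type determines $m$ and the signs $\e_i$.
\end{defn}

In a cell of type $t$, we orient the corner that follows the $i$th side along the attaching path, and label it by a letter $c_{t,i}$. Let $\mathcal A$ be the set of these letters. The links of $K$ are now labelled graphs.

Throughout this section, $P$ is a group with a family of elements indexed by $\mathcal A$. We denote by $\Gamma(P,\mathcal A)$ its Cayley graph, which may be disconnected. We make two assumptions.
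\begin{enumerate}
\item[(P1)] The elements $c^{\pm1}$, $c\in\mathcal A$, are nontrivial and pairwise distinct.
\item[(P2)] For each vertex $v$ of $K$ there is a label--preserving embedding $\phi_v$ of $\Lk(v)$ onto an induced subgraph of $\Gamma(P,\mathcal A)$.
\end{enumerate}
To a type $t$ we associate the word $R_t=s^{\e_1}c_{t,1}\cdots s^{\e_m}c_{t,m}$, and we set
\begin{equation}\label{G}
G=\langle s,P\mid R_t=1,\ t\in T\rangle .
\end{equation}

\begin{lem}\label{rh}
The group $P$ embeds in $G$, and $G$ is hyperbolic relative to $P$.
\end{lem}

\begin{proof}
The relators have length at least $20$ in $P*\langle s\rangle$. A piece of length at least $4$ would contain a whole syllable $c_{t,i}^{\pm1}$ of a relator. By (P1), this syllable determines the relator, the position in it, and the direction of reading. So pieces have length at most $3$, and $C'(1/6)$ holds. Therefore $P$ embeds, and every nontrivial element of the kernel can be shortened by applying one relator. Hence the relative area of a word is at most its length.
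\end{proof}

Take a presentation complex of $P$, and attach to it a loop $s$ and cells along the words $R_t$. In the universal cover, collapse each lift of the presentation complex of $P$ to a point. The result is a simply connected polygonal complex $\C$. Its vertices are the cosets $gP$, and each $g\in G$ gives one edge, from $gP$ to $gsP$. Every cell has a type and numbered sides. The group $G$ acts freely on the edges and on the cells, preserving types. The orbit map $g\mapsto gP$ is a quasi--isometry from the Cayley graph of $G$ with respect to $\{s\}\cup P$ to the $1$--skeleton of $\C$.

The link of the vertex $P$ has vertex set $P\times\{\pm1\}$. Here $(x,\e)$ is the end at which a path reading $s^\e$ leaves $x$. For each $x\in P$, one corner labelled $c_{t,i}$ goes from $(x,-\e_i)$ to $(xc_{t,i},\e_{i+1})$, with indices taken cyclically. Thus forgetting the sign gives a map
\begin{equation}\label{pr}
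\Lk(P)\to\Gamma(P,\mathcal A)
\end{equation}
which is bijective on edges. By (P1) the links of $\C$ are simple, so Lemma \ref{cat} applies. In particular, every element of finite order fixes a point, and so is conjugate into $P$.

\begin{lem}\label{dev}
There are an injective homomorphism $\pi_1(K)\to G$ and an equivariant, type--preserving isometric embedding $\tK\to\C$. Up to translations, the link of a vertex over $v$ is mapped to a subgraph of $\Lk(P)$ which (\ref{pr}) carries isomorphically onto $\phi_v(\Lk(v))$. The image of $\pi_1(K)$ meets every conjugate of $P$ trivially.
\end{lem}

\begin{proof}
For an edge $e$ from $v$ to $w$, with ends $e_-\in\Lk(v)$ and $e_+\in\Lk(w)$, put
$$\theta(e)=\phi_v(e_-)\,s\,\phi_w(e_+)^{-1}.$$
Extend $\theta$ multiplicatively to edge paths. The boundary of a cell of type $t$ is sent to a conjugate of $R_t$, so $\theta$ is well defined on homotopy classes.

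Consider the vertex of $\tK$ represented by a path $p$ from the base point to $v$. Send it to $\theta(p)P$, and send the lift of $e$ starting at this vertex to the edge given by $\theta(p)\phi_v(e_-)$. This map extends over the cells and acts on links as stated. The images of links are induced subgraphs, by (P2) and because (\ref{pr}) is bijective on edges. By Lemma \ref{cat} the map is an isometric embedding. As $\pi_1(K)$ acts freely on $\tK$, the homomorphism $\theta$ is injective.

Finally, an element of $\pi_1(K)$ that fixes a vertex of $\C$ also fixes its nearest point in $\tK$, and so is trivial.
\end{proof}

\section{An exponentially distorted malnormal subgroup}

\paragraph{Cones.}
A {\it mark} is a pair $(k,j)$ with $k\in\{0,\dots,8\}$ and $j\in\mathbb Z/9\mathbb Z$. A cell with mark $(k,j)$ is an $11$--gon drawn with one top side, two vertical sides, and eight bottom sides. From left to right, the bottom sides receive the marks
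\begin{equation}\label{marks}
x_i=(i,\,j+ik),\qquad i=0,\dots,7.
\end{equation}
Any two consecutive marks $x_i,x_{i+1}$ determine $(k,j)$. This is similar to the use of words without repeated two--letter subwords in \cite{Wise}.

A {\it cone of height $m$} is a disc made of rows $0,\dots,m$. Row $0$ is a single cell with mark $(8,0)$, called the {\it tip}. To form the next row, we attach below each bottom side of the current row a cell with the mark of that side, and we identify the adjacent vertical sides of neighbouring cells. The cone has one top edge, a left and a right side with $m+1$ edges each, and $8^{m+1}$ bottom edges. A {\it pointed cone} is obtained by contracting the top edge, so its tip is a $10$--gon. Horizontal edges are oriented to the right and vertical edges downwards.

\paragraph{The complex $K$.}
We build $K$ in rounds $r=1,2,\dots$. Round $r$ creates a vertex $v_r$, some {\it blocks} (cones and additional $10$--gons called {\it plain cells}), and some {\it seams} (vertical paths called {\it lines}, and loops at $v_r$). Let $S_r$ be the bipartite graph in which each block of round $r$ is joined to the seams of round $r$ on its boundary.

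By the theorem of Erd\H{o}s and Sachs \cite{ES}, there is a connected cubic graph $\Theta_r$ of girth at least $500r$ with at most $2^{500r+1}$ vertices. The girth forces it to have at least $2^{250r}$ vertices. Orient its edges and choose a spanning tree. Let $b_r=37^{40r+1}$; this bounds the size of a ball of radius $40r$ in any graph of degree at most $37$. Fix an integer $M\ge40$ such that
\begin{equation}\label{M}
2^{Mr}\ge b_r\, 8^{r+2}\,|E(\Theta_{r+1})|\quad\mbox{for all } r\ge 1.
\end{equation}
Round $r$ consists of three steps.

\smallskip
(i) Take a line for each vertex of $\Theta_r$ and a cone for each edge. The cone is pointed if and only if the edge belongs to the spanning tree. The cones have height $r$ if $r\ge2$, and height $0$ if $r=1$. For an edge from $x$ to $y$, glue the left side of its cone to the line of $x$ and the right side to the line of $y$. Identify the upper ends of all lines to one vertex $v_r$. The top edges of the cones become loops at $v_r$, which we call loops of {\it generation} $0$.

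If $r\ge2$, glue the bottom edges of the cones bijectively to the terminal loops of round $r-1$ (see step (iii)), respecting orientations and forgetting their marks. The cells of row $r$ are called {\it base cells}. If $r=1$, the bottom edges remain free and there are no base cells.

\smallskip
(ii) For $i=0,\dots,Mr-1$ do the following. If there are $N$ loops of generation $i$, attach $2N$ plain cells, one at a time, along paths $e^{-1}e_1\cdots e_9$. Here $e$ is a new loop at $v_r$, of generation $i+1$. The loops $e_1,\dots,e_9$ have generation $i$, and each has been used in this role fewer than $36$ times. They are chosen at pairwise distance greater than $40r$ in the part of $S_r$ constructed so far.

\smallskip
(iii) Among the plain cells that created the last generation, choose $8^{r+2}|E(\Theta_{r+1})|$ cells at pairwise distance greater than $40r$ in $S_r$. These cells and their new loops are called {\it terminal}.

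\smallskip
For the last assertion of Theorem \ref{ex} we use a {\it second version} of $K$. In it, step (ii) of each round begins with one extra plain cell, for which $e,e_1,\dots,e_9$ are ten loops of generation $0$ at pairwise distance greater than $40r$. All lemmas below apply to both versions.

\begin{lem}\label{S}
These choices can be made. The graph $S_r$ has degree at most $37$, at most $D^r$ vertices for some constant $D$, and no cycles of length at most $40r$. Every nontrivial reduced path in $S_r$ from a terminal cell to a terminal cell or to a cone has length greater than $40r$.
\end{lem}

\begin{proof}
After step (i), $S_r$ is a subdivision of $\Theta_r$ with some pendant edges. There are more than $2^{250r-1}>30b_r$ loops of generation $0$. In step (ii) the $N$ loops of a generation are used at most $18N+10$ times in total. So at any moment at least $N/3>10b_r$ of them have been used fewer than $36$ times, and the required loops can be chosen greedily. Every new cycle is longer than $40r$.

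Step (iii) is also done greedily, using (\ref{M}). Terminal cells are at distance at least $2Mr$ from the cones, since neighbouring generations differ by one. The bounds on degree and size follow from the construction.
\end{proof}

Colour the blocks using Lemma \ref{colour}. Refine the colouring so that the colour also tells whether a block is a plain cell, a pointed cone, or a cone that is not pointed. A cell has the colour of its block. The type of a plain cell is its colour. The type of a cell in a cone consists of its colour, its mark, and whether it is a base cell. We read the boundaries of cells in cones clockwise from the top left corner. This makes $K$ a typed complex.

\paragraph{The links.}
The vertices $v_r$ are called {\it large}, and all others {\it small}. A small vertex is a {\it middle vertex} if it separates two bottom sides of one cell, and a {\it junction} otherwise. Every marked edge has at least one middle endpoint. The letter of a corner determines whether it lies at a large or at a small vertex.

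We collect the corners at small vertices into one finite graph $\Omega$. Its vertices are $u_0,\dots,u_8$, $d$, $d^*$, and $(a,x)^-$, $(a,x)^+$ for every cone colour $a$ and mark $x$. The vertices $u_k$ stand for lower ends of vertical edges, and $d,d^*$ for upper ends. The vertices $(a,x)^\mp$ stand for left and right ends of marked edges. Put $k'=k+1$ for $k\le 6$, $7'=0$, and $8'=8$. Each type of cell with colour $a$ and mark $(k,j)$ contributes the following edges, oriented and labelled as the corresponding corners.
\begin{itemize}
\item If it is not a base cell, its bottom corners join $u_k$ to $(a,x_0)^-$, each $(a,x_i)^+$ to $(a,x_{i+1})^-$, and $(a,x_7)^+$ to $u_{k'}$. Here the $x_i$ are given by (\ref{marks}).
\item If it is not a tip, its top corners join $(a,(k,j))^\pm$ to $d^*$ for a base cell, and to $d$ otherwise.
\end{itemize}
Each letter occurs at most once in $\Omega$. By (\ref{marks}), the endpoints of an edge determine the type and the corner, so $\Omega$ is simple.

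\begin{lem}\label{small}
The link of a middle vertex is a complete graph. The link of a junction is the complete bipartite graph between its vertical and its horizontal ends. Each of these links embeds in $\Omega$ as an induced labelled subgraph.
\end{lem}

\begin{proof}
The link of a middle vertex is a triangle, or a single edge in round $1$. It embeds in $\Omega$, and it is induced because $\Omega$ is simple.

At a junction, each horizontal end forms a corner with each vertical end. All cells above the junction use the same vertex $u_k$. Indeed, the first coordinates of the marks of neighbouring cells in a row are $k$ and $k'$. Along a line, the vertex used is $u_8$ in row $0$ and $u_0$ in the other rows. All cells below the junction use the same vertex $d$ or $d^*$.

The horizontal ends have distinct images, because the three cones on a line have different colours. Each is the left end of an edge with mark $(0,\cdot)$ or the right end of an edge with mark $(7,\cdot)$. No two such vertices are adjacent in $\Omega$, and no two vertices standing for vertical ends are adjacent. So the image is induced.
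\end{proof}

\begin{lem}\label{large}
The graphs $\Lk(v_r)$ are connected. The graph $\Gamma=\Omega\sqcup\bigsqcup_r\Lk(v_r)$ is simple and satisfies $C'(1/6)$.
\end{lem}

\begin{proof}
The pointed tips connect the upper ends of all lines of round $r$. Each end added to $\Lk(v_r)$ after these is joined by a corner to an earlier one. Thus $\Lk(v_r)$ is connected.

Two corners at the same end of an edge have different letters. They belong either to blocks of different colours, or to a terminal cell and a base cell, or they are the right and left bottom corners of neighbouring base cells. So reduced paths have reduced labels. The graph $\Omega$ contains no pieces of positive length, and it remains to consider the graphs $\Lk(v_r)$.

Call a corner in $\Lk(v_r)$ {\it low} if it belongs to a base cell. This is determined by its letter. Each end of a terminal loop meets just one low corner, and each low corner meets such an end. Hence a reduced path has at most two consecutive low corners.

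A reduced path consisting of $n$ other corners gives an $n$--chain in $S_r$, formed by the blocks containing them. Suppose that it is preceded and followed by low corners. Then the chain begins and ends with terminal cells. We have $n\ge2$, since a terminal cell has only one terminal side, and so $n>20r$ by Lemma \ref{S}. A cycle without low corners gives a closed reduced path in $S_r$. It follows that all cycles in $\Lk(v_r)$ are longer than $20r$.

Now take two different reduced paths with the same label, in $\Lk(v_r)$ and $\Lk(v_n)$, where $r\le n$. Suppose that they contain $r$ consecutive corners that are not low. By Lemma \ref{colour}, the corresponding $r$--chains share a block at some position. Then the paths share a corner at that position, and so they coincide, a contradiction. Thus every run of corners that are not low is shorter than $r$. By the previous paragraph, no such run lies between two low corners. Therefore the paths have length at most $2(r-1)+2=2r<20r/6$.
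\end{proof}

\paragraph{The groups.}
All our choices can be made algorithmically, so $P(\Gamma)$ is recursively presented. It is torsion--free by Lemma \ref{graph}. By Chiodo's form of the Higman embedding theorem \cite[Theorem 3.9]{Chi}, every recursively presented torsion--free group embeds in a finitely presented torsion--free group. Let $P$ be such a group containing $P(\Gamma)$.

The graph $\Gamma(P,\mathcal A)$ is a disjoint union of copies of the Cayley graph of $P(\Gamma)$. Convex subgraphs are induced, so Lemmas \ref{graph}, \ref{small} and \ref{large} give (P1) and (P2). For a small vertex $v$, we obtain $\phi_v$ by restricting an embedding of a component of $\Omega$.

Let $G$ be the group (\ref{G}). It is finitely presented, torsion--free, and hyperbolic relative to $P$. By Lemma \ref{dev} we may regard $Q=\pi_1(K,v_1)$ as a subgroup of $G$, and $\tK$ as a convex subcomplex of $\C$. Let $o$ be the base vertex of $\tK$.

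\begin{lem}\label{dist}
The group $Q$ is finitely generated. It is free in the first version, and not finitely presented in the second. We have $\Delta_Q\preceq2^n$, and the orbit $Qo$ is not quasiconvex in $\C$.
\end{lem}

\begin{proof}
Let $K_r$ be the union of the first $r$ rounds, without the extra cells of the second version. For $r\ge2$, the complex $K_r$ collapses onto $K_{r-1}$ as follows.
\begin{itemize}
\item Remove the plain cells in reverse order, each with its new loop.
\item Remove the tips of the cones that are not pointed, with their top edges.
\item Remove the pointed tips with the top edges of lines, starting from the leaves of the spanning tree. One top edge remains; remove it with $v_r$.
\item Remove the remaining rows from top to bottom, each cell with its top side and each vertical edge with its upper end.
\end{itemize}
The complex $K_1$ collapses onto a finite graph, because its tips have free bottom edges.

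So in the first version $Q$ is free of finite rank. In the second version, $K$ is homotopy equivalent to a finite graph with infinitely many cells attached. Since $\tK$ is contractible, $H_2(Q)$ has infinite rank, and $Q$ is not finitely presented. In both cases a basis of $\pi_1(K_1)$ gives a finite generating set $Y$ of $Q$.

There is a retraction $K_r\to K_{r-1}$ that moves the small vertices of round $r$ vertically down, and moves $v_r$ down one chosen line. It can be taken to have the following effect on edges. Vertical edges not incident to $v_r$ go to a point. Marked edges go to paths of length at most $8^r$. Top edges of lines go to paths of length at most $l_r=8^{r+1}|E(\Theta_r)|$, found by following the spanning tree. Loops of generation $i$ go to paths of length at most $3\cdot9^il_r$. All these bounds are at most $C^r$ for a constant $C>1$.

Let $q\in Q$ have relative length at most $n$. Since $\tK\to\C$ is isometric, $q$ is represented by an edge loop in $K$ of length $l=O(n)$. Let $R$ be the last round that this loop enters. A path from $v_{r-1}$ to $v_r$ has at least $r+1$ edges, and a path from $v_1$ into round $R\ge2$ passes through $v_{R-1}$. Thus $1+2+\dots+R\le l+3$. Applying the retractions, we get a loop in $K_1$ of length at most $lC^{l+3}$. Hence $\Delta_Q\preceq2^n$.

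No corner joins the two ends of a loop at $v_r$, so their angular distance in $\Lk(v_r)$ exceeds $\pi$. The loop is therefore a closed local geodesic, and it lifts to the axis of an element $q_r\in Q$. The distance from this axis to $Qo$ tends to infinity with $r$. On the other hand, as $m\to\infty$, the geodesics $[q_r^{-m}o,q_r^mo]$ pass within a uniformly bounded distance of any given point of the axis. So $Qo$ is not quasiconvex.
\end{proof}

\begin{lem}\label{mal}
For every $g\in G\setminus Q$, the complex $Z=\tK\cap g\tK$ is finite.
\end{lem}

\begin{proof}
The complex $Z$ is convex and locally finite. Assume that it is infinite. Let $p\colon Z\to K$ be the restriction of the covering map $\tK\to K$, and let $p'\colon Z\to K$ be the composition of $g^{-1}$ with the covering map. Both preserve types and the numbering of sides. Since $G$ acts freely on cells and $g\notin Q$, we have
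\begin{equation}\label{diff}
p(C)\ne p'(C)\quad\mbox{for every cell $C$ of $Z$.}
\end{equation}
Words such as ``large'' or ``terminal'', when applied to $Z$, refer to images under $p$.

\smallskip
{\it Step 1. All links of $Z$ are connected.}
Let $L$ be the link in $Z$ of a vertex $z$. It is the intersection of the links of $z$ in $\tK$ and in $g\tK$, so it is an induced subgraph of each.

Suppose that $z$ is large. If $p'(z)$ is large too, the two links project under (\ref{pr}) isomorphically onto convex subgraphs of $\Gamma(P,\mathcal A)$. A geodesic between the projections of two vertices of $L$ lies in both subgraphs, and it lifts to a path in $L$. If $p'(z)$ is small, the projection of $L$ lies in the intersection of convex copies of some $\Lk(v_r)$ and of a component of $\Omega$. These have no letters in common, so $L$ has at most one vertex. If $z$ is a middle vertex, then $L$ is complete.

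Thus, if $L$ is disconnected, then $z$ is a junction. By Lemma \ref{small}, $L$ consists of isolated vertices, which are either all horizontal or all vertical. The edges of $Z$ at $z$ lie in no cell of $Z$, so they are also isolated in the links at their other endpoints. In the horizontal case these endpoints are middle vertices. They therefore have degree $1$ in $Z$, and $Z$ is a finite star. In the vertical case each of these endpoints either has degree $1$ or is a junction at which $Z$ has only vertical edges. Continuing in both directions, we see that $Z$ is a finite vertical path. Both cases contradict our assumption.

It follows that $Z$ has infinitely many cells. Moreover, any two of them are joined by a {\it gallery}, that is, a sequence of cells of $Z$ in which consecutive cells are distinct and share a specified edge.

\smallskip
{\it Step 2. Traces of galleries.}
Call a gallery {\it level} if it never crosses a bottom side of a base cell. This condition is the same for $p$ and $p'$. The image of a level gallery under $p$ stays in one round $r$. Recording the blocks that it visits and the seams that it crosses between them, we get a path $\tau$ in $S_r$, called its {\it trace}. In the same way $p'$ gives a path $\tau'$ in some $S_{r'}$. We claim that the reduced form of $\tau$ contains fewer than $3r$ blocks.

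Consecutive cells of a level gallery are mapped to the same block exactly when they have the same colour. When they are not, their types and the numbers of the shared side tell through which sides of the two blocks the gallery passes. So $\tau$ and $\tau'$ have the same sequence of colours and sides. The blocks on a seam have distinct colours, and different sides of a block lie on different seams. Hence $\tau$ and $\tau'$ backtrack at the same places, and if they agree at one moment, then they agree throughout.

Suppose that the claim fails. Apply Lemma \ref{colour} to the initial $\min\{r,r'\}$--chains of the two reduced paths. It shows that $\tau=\tau'$. Thus $p(C)$ and $p'(C)$ lie in the same block for every cell $C$ of the gallery. By (\ref{diff}), the gallery contains no plain cells and no tips, so all seams in $\tau$ are lines. The reduced trace has at least three blocks. Therefore some part of the gallery stays in one cone, entering through its left side and leaving through its right side, or conversely.

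Identify the bottom of this cone with $[0,1]$, so that each cell of row $l$ lies over an interval of length $8^{-l}$. For a cell $C$ in this part of the gallery, let $\alpha_C$ be the increasing affine map that takes the interval of $p(C)$ to the interval of $p'(C)$. The position of the interval of the next cell relative to that of the current cell depends only on the type and the side crossed. So $\alpha_C$ does not depend on $C$. Looking at the first and last cells, we see that it fixes $0$ and $1$. Hence it is the identity and $p(C)=p'(C)$. This contradicts (\ref{diff}) and proves the claim.

\smallskip
{\it Step 3. Conclusion.}
Divide the cells of $Z$ into classes, two cells being in the same class if a level gallery joins them. The lifts to $\tK$ of the blocks and seams of round $r$ form a graph covering $S_r$, and traces lift to this graph. By Step 2, a class meets only finitely many lifted blocks. So every class is finite.

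A class containing a terminal cell contains no other terminal cell and no cell of a cone. Otherwise we would get a nontrivial reduced trace from a terminal cell to a terminal cell or to a cone. By Lemma \ref{S} it would contain more than $20r$ blocks, contrary to Step 2.

A gallery can change its class only by passing between a terminal cell and a base cell, and each terminal cell is adjacent to at most one base cell in this way. So a class containing a terminal cell has at most one neighbouring class, and that class has no terminal cells. Any other class has finitely many neighbours, all of which contain terminal cells. By Step 1 the graph of classes is connected, so it is a finite star. Thus $Z$ has finitely many cells, a contradiction.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{ex}]
Take $G$, $P$ and $Q$ as above. By Lemma \ref{dev}, $Q$ meets the conjugates of $P$ trivially. Suppose that $1\ne h\in Q\cap gQg^{-1}$. Then $h$ preserves the convex subcomplexes $\tK$ and $g\tK$. It acts freely on $\tK$, and so has no fixed point in $\C$. By Lemma \ref{cat} its axis lies in $\tK\cap g\tK$, and Lemma \ref{mal} gives $g\in Q$. This proves 1).

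By Lemma \ref{dist}, $Q$ is not a quasiconvex subset of the relative Cayley graph of $G$. So it is not relatively quasiconvex. Nor does it satisfy (Q2), which would make the shortest words in $Y$ uniformly quasi--geodesic. By Theorem \ref{Osin}, $Q$ is not hyperbolically embedded. If $Q$ were hyperbolically embedded in the sense of \cite{DGO}, it would be quasiconvex for a word metric on $G$ \cite{Sis}, and hence undistorted. But finitely generated undistorted subgroups are relatively quasiconvex \cite[Theorem 1.5]{Hru}. This proves 3).

Since (Q2) fails, Lemma \ref{gap} gives $\Delta_Q(n)>2^{(n-4\delta-3)/(2\delta)}$ for all $n$. The upper bound in 2) and the assertions about the isomorphism type of $Q$ are contained in Lemma \ref{dist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (b). If $Q$ is hyperbolically embedded, then it satisfies (Q1), (Q3) and $\Delta_Q\preceq f$ by Theorem \ref{Osin}. Conversely, let $Q\ne\{1\}$ have these properties. Since $f$ is non--decreasing, we have $\liminf\frac1n\log\Delta_Q(n)=0$. Lemma \ref{gap} gives (Q2), and Theorem \ref{Osin} applies.

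If (b) fails, then $2^n\preceq f$, and the subgroup from Theorem \ref{ex} shows that (a) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{elem}]
Let $H$ be elementary and embedded as in the statement. If $H$ is finite, Theorem \ref{Osin} applies. Otherwise $H$ contains an element $h$ of infinite order, which is not parabolic. Almost malnormality forces $H$ to be the maximal elementary subgroup containing $h$. This subgroup is hyperbolically embedded by \cite[Corollary 1.7]{Osin}.

Now let $H$ be non--elementary, and let $E$ be its maximal finite normal subgroup. Take $G$, $P$, $Q$ from Theorem \ref{ex}, with $Q$ free. By \cite[Theorem 2.24]{DGO}, $H$ has a subgroup $A\cong Q\times E$ that is hyperbolically embedded in the sense of that paper. Such a subgroup is almost malnormal \cite[Proposition 4.33]{DGO} and undistorted \cite{Sis}. So $H$ is hyperbolic relative to $A$ by Theorem \ref{Osin}. Form the amalgam
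$$\widehat G=(G\times E)*_{A}H .$$
By the combination theorem \cite[Theorem 0.1]{Dah}, $\widehat G$ is hyperbolic relative to $G\times E$. As $G\times E$ is hyperbolic relative to $P\times E$, so is $\widehat G$ \cite[Corollary 1.14]{DS}.

The subgroup $A$ is almost malnormal in $G\times E$, and it has finite intersection with each conjugate of $P\times E$ in $G\times E$. Consider the Bass--Serre tree. The intersection of two distinct stabilizers of $H$--vertices, or of the stabilizers of any two distinct such vertices, fixes two edges at a $(G\times E)$--vertex. It is therefore finite, and $H$ is almost malnormal. The intersection of $H$ with a conjugate of $P\times E$ fixes an edge at the corresponding $(G\times E)$--vertex, so it is finite as well.

Finally, suppose that $H$ satisfies (Q2) in $\widehat G$. The subgroup $Q$ is undistorted in $H$, and the inclusion $G\to\widehat G$ is Lipschitz for the relative metrics. Hence $Q$ satisfies (Q2) in $G$, which is false. Thus $H$ is not hyperbolically embedded in $\widehat G$.
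\end{proof}

\end{document}
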